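\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Vv}{{\mathcal V}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\pf}[1]{\noindent{\bf #1: }}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title[Diffusion on $\zeta$-Regular Cantor Sets]{Diffusion, Weyl's Law and Hausdorff Measure on $\zeta$-Regular Ultrametric Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pearson and Bellissard attached a $\zeta$-function, a measure $\mu$ and a Laplace--Beltrami operator to an ultrametric Cantor set. On the triadic Cantor set they found a Weyl law and a mean square displacement of order $t\ln(1/t)$. Both phenomena are studied here on general $\zeta$-regular Cantor sets, with no self-similarity or doubling assumption. The coefficient of $t\ln(1/t)$ is shown to be at most the residue of the $\zeta$-function, and a necessary and sufficient condition for equality is given. When the branching is bounded, this coefficient is bounded below by an optimal multiple of the Hausdorff measure, the Hausdorff measure has a bounded density with respect to $\mu$, and in dimension less than $2$ the validity of Weyl's law in logarithmic mean is characterized. Above dimension $2$ the resolvent need not be compact. For Sturmian subshifts the diffusion and Weyl exponents are computed from the irrationality exponent of the slope. These examples show that a $\zeta$-regular Cantor set can have box dimension $1$ and Hausdorff dimension $0$, which answers a question of Pearson and Bellissard.
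\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The purpose of this paper is to determine when the Laplace--Beltrami operator of an ultrametric Cantor set $(C,d)$ behaves as it does on the triadic Cantor set. Pearson and Bellissard \cite{PB} built a spectral triple on $C$ and proved, under a growth condition, that the abscissa of convergence $s_0$ of its $\zeta$-function is the upper box dimension. When $C$ is $\zeta$-regular they obtained a probability measure $\mu$, operators $\Delta_s$ on $L^2(C,\mu)$ and Markov processes $(X_t)$. For the triadic set and $s=s_0$, they showed that the number of eigenvalues grows like $\lambda^{s_0/2}$ and that $\EM(d(X_0,X_t)^2)$ is of order $t\ln(1/t)$. They asked where the logarithm comes from, whether $\zeta$-regularity forces the Hausdorff and box dimensions to agree, and when $\mu$ is the Hausdorff measure.

The guiding idea here is that the logarithm is the pole of the $\zeta$-function. Let $R$ be the residue, $\Hh$ the Hausdorff measure of dimension $s_0$, and $M$ the largest number of children of a ball. It will be shown that, whenever $\Delta_{s_0}$ is defined and $M<\infty$,
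\begin{equation}\label{eq-sandwich}
\frac{s_0\,\Hh(C)}{\ln M}\le
\liminf_{t\downarrow0}\frac{\EM(d(X_0,X_t)^2)}{t\ln(1/t)}\le
\limsup_{t\downarrow0}\frac{\EM(d(X_0,X_t)^2)}{t\ln(1/t)}\le R .
\end{equation}
All four terms agree on the triadic set. The upper bound needs no assumption on $M$, and convergence to $R$ will be characterized by the way the mass of a ball is shared among its children. The same data govern Weyl's law.

Several authors have gone beyond the triadic set. Julien and Savinien \cite{JS1} diagonalized $\Delta_s$ in general and proved two-sided Weyl bounds for substitution tilings. They also identified $s_0$ with the Hausdorff dimension in the self-similar case \cite{JS2}. Farsi, Gillaspy, Julien, Kang and Packer \cite{FGJKP} identified $\mu$ with the Hausdorff measure for Cantor sets coming from higher-rank graphs, and Bradley \cite{Br} studied the case where siblings have equal diameter and mass. For other spectral triples, an inequality between Dixmier traces and Hausdorff measures is due to Buyalo \cite{Bu}. The closest results on diffusion are those of Kigami \cite{Ki}, who related the forms of \cite{PB} to random walks on trees and estimated the heat kernel and the moments of the displacement under a volume doubling condition. Bendikov, Grigor'yan, Pittet and Woess \cite{BGPW} estimated moments for isotropic semigroups on general ultrametric spaces. These estimates hold up to multiplicative constants, and isotropy requires the eigenvalues to increase along the tree, which may fail for $\Delta_s$. Finally, the influence of the continued fraction of a Sturmian slope on the Connes metric was studied in \cite{KS,GKMSS}. The present paper adds exact constants and necessary and sufficient conditions, without regularity assumptions on the measure.

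\section{Statement of Main Results}

\noindent Throughout, $(C,d)$ is a Cantor set of diameter $1$ whose topology is given by the ultrametric $d$. The set $\Vv$ of vertices of its Michon tree \cite{Mi,PB} is identified with the set of closed balls. A ball $v$ has diameter $\delta_v>0$ and is the disjoint union of its $k_v\ge2$ children. Let $M=\sup_vk_v$. The smallest ball containing $x\ne y$ is $x\wedge y$, so that $d(x,y)=\delta_{x\wedge y}$. The number of closed balls of radius $r$, called {\em $r$-balls}, is $N_r=1+\sum_{\delta_v>r}(k_v-1)$.

The $\zeta$-function of the Dirac operator $D$ of \cite{PB} is $\zeta(z)=\frac12{\rm Tr}\,|D|^{-z}=\sum_v\delta_v^z$. The set $C$ is {\em $\zeta$-regular} if there are $s_0,R\in(0,\infty)$ and a probability measure $\mu$ such that
\begin{equation}\label{eq-reg}
\lim_{z\downarrow s_0}(z-s_0)\sum_{v\subset w}\delta_v^z=R\,\mu(w)\qquad\text{for all }w\in\Vv .
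\end{equation}
By uniform approximation of continuous functions, this is the condition used in \cite{PB}.

Let $m$ be a probability measure with support $C$. Let $G_v=\sum_{u\neq u'}m(u)m(u')$, the sum being over ordered pairs of children of $v$. After integration over the choice functions, the Dirichlet form of \cite{PB} reads
$$Q_s(f,f)=\sum_{v\in\Vv}\frac{\delta_v^{s-2}}{G_v}\iint_{x\wedge y=v}|f(x)-f(y)|^2\,dm(x)\,dm(y)$$
on locally constant functions. Only $m=\mu$ is considered in \cite{PB}, where $\mu$ is assumed to have full support. That assumption is implicit below whenever $m=\mu$. Let $\Delta_s\le0$ be the generator on $L^2(C,m)$, and let $(X_t)$ be the associated stationary process. It is always assumed that
$$\beta:=s_0+2-s>0 .$$
The Laplace--Beltrami operator is the case $s=s_0$, $\beta=2$.

For each $v$ fix a child $v^*$ of largest mass, and let $b_v=m(v\setminus v^*)$ be the mass split off at $v$. For $A\subset\Vv$ put
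$$Z_A(L)=\sum_{v\in A,\ \delta_v>e^{-L}}\delta_v^{s_0},\qquad Z=Z_\Vv .$$
On a $\zeta$-regular set $Z(L)\sim RL$, so that $Z_A(L)/L$ measures the share of $A$ in the residue.

\begin{defini}
Let $S_\epsilon=\{v:b_v<\delta_v^{s_0+\epsilon}\}$ and $T_a=\{v:b_v\ge a\,\delta_v^{s_0}\}$. The measure $m$ is {\em balanced} if $Z_{S_\epsilon}(L)=o(L)$ for every $\epsilon>0$. It is {\em thick} if $\liminf_{L\to\infty}Z_{T_a}(L)/L>0$ for some $a>0$.
\end{defini}

\noindent For instance, if all $r$-balls have mass at least $r^{s_0+o(1)}$, then each $S_\epsilon$ is finite and $m$ is balanced. This covers Ahlfors regular measures. The main result is the following:

\begin{theo}\label{th-diff}
Let $C$ be $\zeta$-regular, let $m$ have full support, and let
$$\Phi(t)=\frac{\EM\big(d(X_0,X_t)^\beta\big)}{t\ln(1/t)} .$$

\noindent (i) $\limsup_{t\downarrow0}\Phi(t)\le 2R/\beta$.

\noindent (ii) $\lim_{t\downarrow0}\Phi(t)=2R/\beta$ if and only if $m$ is balanced. In that case, for every continuous function $f$,
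$$\lim_{t\downarrow0}\frac{\EM\big(f(X_0)\,d(X_0,X_t)^\beta\big)}{t\ln(1/t)}=\frac{2R}{\beta}\int_Cf\,d\mu .$$

\noindent (iii) If $M<\infty$ and $m=\mu$, then $\liminf_{t\downarrow0}\Phi(t)\ge 2s_0\Hh(C)/(\beta\ln M)$.

\noindent (iv) There are balanced measures of full support arbitrarily close to $\mu$ in total variation.
\end{theo}

\noindent Thus the bound (i) is attained on every $\zeta$-regular Cantor set by a suitable $m$, and any balanced $m$ recovers $\mu$ from the diffusion. The Hausdorff measure in (iii) is normalized by the gauge $({\rm diam})^{s_0}$. Its relation to $\mu$ is described next.

\begin{theo}\label{th-haus}
Let $C$ be $\zeta$-regular with $M<\infty$. Then the box dimension of $C$ exists and equals $s_0$, and
$$\Hh\le K\mu,\qquad K:=R\ln M/s_0 .$$
Moreover $\Hh=\theta^{-1}\mu$, where $\theta(x)=\limsup_{v\ni x,\,\delta_v\to0}\mu(v)/\delta_v^{s_0}$. In particular, $\mu$ is a multiple of $\Hh$ if and only if $\theta$ is $\mu$-almost everywhere equal to a finite constant.
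\end{theo}

\noindent The constants in Theorems \ref{th-diff}(iii) and \ref{th-haus} are optimal for all $M$ and $s_0$. Indeed, on the $M$-ary tree with $\delta_v^{s_0}=M^{-{\rm height}(v)}$, one has $\Hh=\mu$ and $R=s_0/\ln M$.

Let $\Nn(\lambda)$ be the number of eigenvalues of $-\Delta_s$ in $[0,\lambda]$, with multiplicity. On the triadic set $\Nn$ doubles at each eigenvalue, so $\lambda^{-s_0/\beta}\Nn(\lambda)$ has no limit even there. Weyl's law is therefore understood as a two-sided bound on this ratio, or on its logarithmic mean
$$W(\Lambda)=\frac1{\ln\Lambda}\int_1^\Lambda\lambda^{-s_0/\beta}\Nn(\lambda)\frac{d\lambda}{\lambda}.$$

\begin{theo}\label{th-weyl}
Let $C$ be $\zeta$-regular with $M<\infty$, and let $m$ have full support.

\noindent (i) If $s\le2$, then $\limsup_{\Lambda\to\infty}W(\Lambda)<\infty$. If in addition $m$ is balanced, then $\ln\Nn(\lambda)/\ln\lambda\to s_0/\beta$.

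\noindent (ii) If $m$ is thick, then $\liminf_{\Lambda\to\infty}W(\Lambda)>0$. For $s<2$ the converse holds.

\noindent (iii) Let $m=\mu$ and $\Hh(C)>0$. Then $\mu$ is thick. If also $N_r=O(r^{-s_0})$ and $s\le2$, then $\Nn(\lambda)\asymp\lambda^{s_0/\beta}$.

\noindent (iv) The restriction $s\le 2$ is optimal. For every $s_0>0$ there is a $\zeta$-regular $C$, with $M=2$, $\Hh(C)>0$ and $\mu$ balanced, on which $\Delta_s$ with $m=\mu$ has no compact resolvent for any $s\in(2,s_0+2)$.
\end{theo}

\noindent One might hope that $\mu$ itself is always balanced. This fails for the simplest cut-and-project tilings. Let $\alpha\in(0,1/2)$ be irrational, with convergent denominators $q_k$ and irrationality exponent
$$\omega=1+\limsup_{k\to\infty}\frac{\ln q_{k+1}}{\ln q_k}\in[2,\infty].$$
Let $\Xi_\alpha$ be the one-sided Sturmian subshift of slope $\alpha$, with $d(x,y)=1/n$ if $x$ and $y$ first differ at their $n$-th letter.

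\begin{theo}\label{th-sturm}
The set $\Xi_\alpha$ is $\zeta$-regular, $\zeta$ is the Riemann $\zeta$-function, and $\mu$ is the Lebesgue measure of the circle. For $m=\mu$ and $s=s_0=1$ the following hold.

\noindent (i) $\liminf_{t\downarrow0}\Phi(t)=2/\omega$ and $\limsup_{t\downarrow0}\Phi(t)=1$.

\noindent (ii) The lower and upper limits of $\ln\Nn(\lambda)/\ln\lambda$ are $1/\omega$ and $1/2$.

\noindent (iii) The box dimension is $1$, whereas $(\omega-1)^{-1}\le\dim_H\Xi_\alpha\le(\omega-1)^{-1/2}$.

\noindent (iv) $\mu$ is a multiple of $\Hh$ if and only if $\alpha$ has bounded partial quotients.
\end{theo}

\noindent In this family the diffusion law, the Weyl exponent and the equality of dimensions all hold exactly when $\omega=2$. For a Liouville slope the Hausdorff dimension is $0$.

\section{The Operator $\Delta_s$ and its Process}

\noindent Nothing in this section requires $\zeta$-regularity or a bound on $k_v$.

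\subsection{Eigenvalues and Exit Rates}

Put $c_v=\delta_v^{s-2}=\delta_v^{s_0-\beta}$ and $J_v=2c_v/G_v$. For locally constant $f$,
$$\Delta_sf(x)=\int_CJ_{x\wedge y}\,\big(f(y)-f(x)\big)\,dm(y).$$
Since $G_v=\sum_um(u)m(v\setminus u)$ and $G_v\le m(v)^2-m(v^*)^2$, for every child $u$ of $v$
\begin{equation}\label{eq-G}
m(v)b_v\le G_v\le2m(v)b_v,\qquad G_v\ge2m(u)m(v\setminus u).
\end{equation}
For $w\supsetneq v$ let $w_v$ be the child of $w$ containing $v$. Define
$$\kappa_v=\sum_{w\supsetneq v}J_w\,m(w\setminus w_v),\qquad\lambda_v=\kappa_v+J_v\,m(v).$$
The {\em exit rate} $\kappa_v$ equals $\int_{C\setminus v}J_{x\wedge y}\,dm(y)$ for every $x\in v$.

Let $f$ be supported on $v$, constant on its children and of mean zero. Then $\Delta_sf$ vanishes outside $v$, and on $v$
$$-\Delta_sf(x)=\kappa_vf(x)+J_v\int_v\big(f(x)-f(y)\big)\,dm(y)=\lambda_vf(x).$$
Together with the constants, such functions span the locally constant functions. This is the diagonalization of \cite{JS1}, and it gives $\Nn(\lambda)=1+\sum_{\lambda_v\le\lambda}(k_v-1)$. From (\ref{eq-G}), for every child $u$ of $v$,
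\begin{equation}\label{eq-lam}
c_v/b_v\le\lambda_v\le\kappa_v+2c_v/b_v,\qquad\kappa_v\le\kappa_u\le\lambda_v .
\end{equation}
Integrating $J_{x\wedge y}$ over $\{d(x,y)>r\}$ gives
\begin{equation}\label{eq-Gamma}
\sum_{r\text{-balls }B}m(B)\kappa_B=2\Gamma(r),\qquad\Gamma(r):=\sum_{\delta_v>r}c_v .
\end{equation}

\subsection{The Displacement}

The law of $(X_0,X_t)$ is determined by $\EM(f(X_0)g(X_t))=\langle f,e^{t\Delta_s}g\rangle$. Let $p_t(v)$ be the probability that $X_0\ne X_t$ and $X_0\wedge X_t=v$. Then $\EM(d(X_0,X_t)^\gamma)=\sum_v\delta_v^\gamma p_t(v)$ for $\gamma>0$.

\begin{proposi}\label{prop-disp}
(i) For every $v$, \ $2tc_ve^{-t\lambda_v}\le p_t(v)\le2b_v$.

\noindent (ii) Let $F\subset\Vv$ be finite and contain all ancestors of its members. Then
$$\sum_{v\in F}\delta_v^\gamma p_t(v)\le\sum_{v\in F}\delta_v^\gamma\min\{2tc_v,\ tc_v+b_v\}.$$
\end{proposi}

\pf{Proof} For nonempty $F$ as in (ii), the children of members of $F$ that are not in $F$ partition $C$ into cells. The operator $\Delta_s$ preserves the functions that are constant on cells. It acts on them as the generator of a finite Markov chain $Y$, which jumps from $B$ to $B'$ at rate $J_{B\wedge B'}m(B')$ and leaves $B$ at total rate $\kappa_B$. If $Y$ is started from its stationary law $m$, then $(Y_0,Y_t)$ has the law of the pair of cells containing $X_0$ and $X_t$.

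(i) Let $F$ consist of $v$ and its ancestors, and let $u\ne u'$ be children of $v$. The probability that $Y$ starts at $u$ and makes exactly one jump before time $t$, namely to $u'$, is
$$m(u)J_vm(u')\int_0^te^{-\kappa_u\tau-\kappa_{u'}(t-\tau)}d\tau\ \ge\ tJ_v\,m(u)m(u')\,e^{-t\lambda_v}.$$
Summing over $u,u'$ gives the lower bound. The upper bound holds because $X_0\wedge X_t=v$ forces $X_0$ or $X_t$ to lie in $v\setminus v^*$.

(ii) If $Y$ jumps during $[0,t]$, let $U\in F$ be the smallest ball containing all the cells it visits. Since $U$ contains $Y_0$ and $Y_t$, the left side is at most $\sum_{v\in F}\delta_v^\gamma\,{\rm Prob}(U=v)$. On the event $U=v$ there is a jump between two different children of $v$. The expected number of such jumps is $tJ_vG_v=2tc_v$, which gives the first bound. On the same event, either $Y_0\subset v\setminus v^*$ or there is a jump from $v^*$ into $v\setminus v^*$. The first alternative has probability $b_v$. The second has probability at most $tJ_vm(v^*)b_v\le tc_v$, by (\ref{eq-G}).
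\epf

\noindent Taking $F=\{v:\delta_v>r\}$ yields
\begin{equation}\label{eq-upper}
\EM\big(d(X_0,X_t)^\gamma\big)\le r^\gamma+\sum_{\delta_v>r}\delta_v^\gamma\min\{2tc_v,\ tc_v+b_v\}.
\end{equation}

\begin{rem}{\em
Let $r\downarrow0$ in (\ref{eq-upper}) and apply Fatou's lemma to the lower bound in (i). For every $C$, every $m$ and every $\gamma>0$, this gives
$$\lim_{t\downarrow0}t^{-1}\EM\big(d(X_0,X_t)^\gamma\big)=2\,\zeta(\gamma+s-2)\in(0,\infty].$$
So the $\zeta$-function generates the short time moments, and $\gamma=\beta$ corresponds to its pole.
}\end{rem}

\section{Counting Vertices}

\noindent From now on $C$ is $\zeta$-regular.

\subsection{A Tauberian Estimate}

Karamata's theorem \cite[XIII.5]{Fe} states that a positive measure $\rho$ on $[0,\infty)$ with $y\int e^{-yL}d\rho(L)\to c\in[0,\infty)$ as $y\downarrow0$ satisfies $\rho([0,L))/L\to c$. Applied to (\ref{eq-reg}), it gives
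\begin{equation}\label{eq-kara}
Z(L)\sim RL,\qquad Z_{\{v\subset w\}}(L)/L\to R\mu(w).
\end{equation}
In particular, for $r=e^{-L}$,
\begin{equation}\label{eq-crude}
\#\{v:\delta_v>r\}\le r^{-s_0}Z(L)=O(Lr^{-s_0}),\qquad\Gamma(r)\le r^{-\beta}Z(L)=O(Lr^{-\beta}).
\end{equation}

\subsection{Typical Eigenvalues}

The eigenvalue $\lambda_v$ depends on all the ancestors of $v$, and their number can be as large as a power of $1/\delta_v$. The next lemma shows that their effect is small for most vertices.

\begin{lemma}\label{lem-exit}
Let $\epsilon>0$ and $E_\epsilon=\{v\notin S_\epsilon:\lambda_v>\delta_v^{-\beta-3\epsilon}\}$. Then $\sum_{v\in E_\epsilon}\delta_v^{s_0}<\infty$.
\end{lemma}

\pf{Proof} For $j\geq1$ let $r=e^{-j}$ and $A_j=\{v\notin S_\epsilon:r<\delta_v\le er\}$. Every $v\in A_j$ has $m(v)\ge b_v\ge r^{s_0+\epsilon}$. If $x\in v\setminus v^*$, the child of $v$ containing $x$ has at most half the mass of $v$. Hence a given point $x$ lies in $v\setminus v^*$ for at most $1+\log_2r^{-s_0-\epsilon}=O(j)$ vertices $v\in A_j$. For each of them $\kappa_v\le\kappa_B$, where $B$ is the $r$-ball containing $x$. Integrating over $x$ and using (\ref{eq-Gamma}) and (\ref{eq-crude}),
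$$\sum_{v\in A_j}b_v\kappa_v\le O(j)\,\Gamma(r)=O(j^2r^{-\beta}).$$
Now let $j$ be large and $v\in A_j\cap E_\epsilon$. Then $2c_v/b_v\le2\delta_v^{-\beta-\epsilon}\le\frac12\delta_v^{-\beta-3\epsilon}$, so (\ref{eq-lam}) gives $\kappa_v>\frac12\delta_v^{-\beta-3\epsilon}$. Therefore
$$\delta_v^{s_0}\le b_v\delta_v^{-\epsilon}\le2b_v\kappa_v\delta_v^{\beta+2\epsilon}.$$
The sum of $\delta_v^{s_0}$ over $A_j\cap E_\epsilon$ is thus $O(j^2e^{-2\epsilon j})$, which is summable in $j$.
\epf

\subsection{Entropy and the Residue}

Let $\Hh_\eta$ be the Hausdorff outer measure defined by covers of mesh at most $\eta$, so that $\Hh_\eta\uparrow\Hh$ as $\eta\downarrow0$. The following is the tree version of Frostman's lemma \cite{Ma}. Given a ball $w$, set $\sigma(w)=\Hh_\eta(w)<\infty$. Recursively, share $\sigma(v)$ among the children $u$ of $v$ in proportion to $\Hh_\eta(u)$. Subadditivity and induction show that the resulting measure $\sigma$ on $w$ satisfies $\sigma(v)\le\Hh_\eta(v)$. In particular
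\begin{equation}\label{eq-frost}
\sigma(v)\le\Hh(v)\ \text{ for all }v,\qquad\sigma(v)\le\delta_v^{s_0}\ \text{ if }\delta_v\le\eta .
\end{equation}

\begin{lemma}\label{lem-ent}
Let $M<\infty$. Then $\Hh(w)\le K\mu(w)$ for every ball $w$. Moreover, for $m=\mu$,
$$\lim_{a\downarrow0}\ \liminf_{L\to\infty}\frac{Z_{T_a}(L)}{L}\ge\frac{s_0\,\Hh(C)}{\ln M}.$$
\end{lemma}

\pf{Proof} Let $\sigma$ be as above. It may be assumed that $\sigma(w)>0$. For $v\subset w$ let
$$h_v=\sum_{u\text{ child of }v}\sigma(u)\ln\frac{\sigma(v)}{\sigma(u)},$$
terms with $\sigma(u)=0$ being omitted. Then $0\le h_v\le\sigma(v)\ln M$. For $r=e^{-L}<\min\{\eta,\delta_w\}$ the sum of the $h_v$ telescopes, and (\ref{eq-frost}) gives
\begin{equation}\label{eq-ent}
\sum_{v\subset w,\ \delta_v>r}h_v=\sum_{r\text{-balls }B\subset w}\sigma(B)\ln\frac{\sigma(w)}{\sigma(B)}\ge\sigma(w)\big(s_0L+\ln\sigma(w)\big).
\end{equation}
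For all but finitely many $v$, $h_v\le\delta_v^{s_0}\ln M$. Dividing by $L$ and using (\ref{eq-kara}) gives $s_0\Hh_\eta(w)\le R\mu(w)\ln M$. Letting $\eta\downarrow0$ proves the first claim.

Now take $w=C$, and let $v\notin T_a$ with $\delta_v\le\eta$. By the first claim,
$$\sigma(v\setminus v^*)\le Kb_v\le Ka\,\delta_v^{s_0}.$$
Since $\ln x\le x-1$, the term $u=v^*$ in $h_v$ is at most $\sigma(v\setminus v^*)$. Since $\ln x\le\sqrt x$, every other term is at most $\sqrt{\sigma(u)\sigma(v)}\le\sqrt{Ka}\,\delta_v^{s_0}$. Thus $h_v\le\psi(a)\delta_v^{s_0}$, where $\psi(a)=Ka+M\sqrt{Ka}$. Then (\ref{eq-ent}) gives
$$s_0\Hh_\eta(C)\,L\le Z_{T_a}(L)\ln M+\psi(a)Z(L)+O(1).$$
Divide by $L$, and let in turn $L\to\infty$, $a\downarrow0$ and $\eta\downarrow0$.
\epf

\section{Diffusion: Proof of Theorem \ref{th-diff}}

\subsection{The Upper Bound and the Case of Equality}

Let $L=\beta^{-1}\ln(1/t)$ and $r=e^{-L}$. Since $\delta_v^\beta c_v=\delta_v^{s_0}$, inequality (\ref{eq-upper}) gives $\EM(d(X_0,X_t)^\beta)\le t+2tZ(L)$. With (\ref{eq-kara}), this proves (i).

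For the necessity in (ii), fix $\epsilon>0$ and let $\rho=\beta/(\beta+\epsilon/2)<1$. If $v\in S_\epsilon$ and $\delta_v\le e^{-\rho L}$, then for small $t$
$$b_v<c_v\delta_v^{\beta+\epsilon}\le c_v\,t^{(\beta+\epsilon)/(\beta+\epsilon/2)}\le tc_v/2 .$$
For such $v$ the minimum in (\ref{eq-upper}) is at most $3tc_v/2$. Hence
$$\EM\big(d(X_0,X_t)^\beta\big)\le t+2tZ(L)-\tfrac t2\big(Z_{S_\epsilon}(L)-Z_{S_\epsilon}(\rho L)\big).$$
If $\Phi(t)\to2R/\beta$, it follows that $Z_{S_\epsilon}(L)-Z_{S_\epsilon}(\rho L)=o(L)$. Summing this along $L,\rho L,\rho^2L,\dots$ gives $Z_{S_\epsilon}(L)=o(L)$. So $m$ is balanced.

\subsection{The Lower Bounds}

Fix $\epsilon>0$ and now let $L=\ln(1/t)/(\beta+4\epsilon)$. If $v\notin S_\epsilon\cup E_\epsilon$ and $\delta_v>e^{-L}$, then $t\lambda_v\le e^{-\epsilon L}$, which tends to $0$. By Proposition \ref{prop-disp}(i) and Lemma \ref{lem-exit}, every $A\subset\Vv$ satisfies
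\begin{equation}\label{eq-lower}
\liminf_{t\downarrow0}\frac{\sum_{v\in A}\delta_v^\beta p_t(v)}{t\ln(1/t)}\ge\frac2{\beta+4\epsilon}\,\liminf_{L\to\infty}\frac{Z_{A\setminus S_\epsilon}(L)}L .
\end{equation}

Suppose that $m$ is balanced, and let $w$ be a ball. Take $A=\{v\subset w\}$, use (\ref{eq-kara}) and let $\epsilon\downarrow0$. This gives
$$\liminf_{t\downarrow0}\frac{\EM\big(\chi_w(X_0)\,d(X_0,X_t)^\beta\big)}{t\ln(1/t)}\ge\frac{2R}\beta\,\mu(w).$$
The same holds for $C\setminus w$, which is a finite disjoint union of balls. By (i), both lower limits are limits and both inequalities are equalities. Linearity and uniform approximation, again with (i), extend this to all continuous $f$. This proves (ii).

For (iii), take $A=T_a$ in (\ref{eq-lower}). The set $T_a\cap S_\epsilon$ is finite. Letting $\epsilon\downarrow0$ and then $a\downarrow0$, the claim follows from Lemma \ref{lem-ent}.

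\subsection{Existence of Balanced Measures}

For each $v$ choose two points in different children of $v$, and give each of them the mass $\delta_v^{s_0}(1-\ln\delta_v)^{-2}$. The sum $m_0$ of these point masses has full support. It is finite because $Z(L)=O(L)$. For $0<\eta<1$ let $m=(1-\eta)\mu+\eta\,m_0/m_0(C)$. One of the two points chosen for $v$ lies outside $v^*$, so
$$b_v\ge \eta\,m_0(C)^{-1}\delta_v^{s_0}(1-\ln\delta_v)^{-2}.$$
Hence every $S_\epsilon$ is finite, which proves (iv).
\epf

\begin{rem}{\em
On the triadic set $R=1/\ln3$, so the limit of $\Phi$ is $2/(\beta\ln3)$. The constant in Theorem 9 of the arXiv version of \cite{PB} simplifies to half of this. The overall factor $2$ in the eigenvalues is omitted in the last step of that computation.
}\end{rem}

\section{The Hausdorff Measure: Proof of Theorem \ref{th-haus}}

\noindent By (\ref{eq-crude}), $N_r=O(r^{-s_0}\ln(1/r))$. For fixed $\epsilon\in(0,1)$ and large $L$, (\ref{eq-kara}) gives $Z(L)-Z((1-\epsilon)L)\ge1$. So there are at least $e^{(1-\epsilon)s_0L}$ vertices with $\delta_v>e^{-L}$, and the box dimension is $s_0$.

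Every open set is a countable disjoint union of balls. Lemma \ref{lem-ent} and the outer regularity of $\mu$ therefore give $\Hh\le K\mu$ on Borel sets.

The rest is the classical density argument \cite[Ch.~6]{Ma}, which involves no loss of constants in an ultrametric space. Let $A$ be a Borel set and $c>0$.

Suppose that $\theta<c$ on $A$. Then $A$ is the increasing union of the sets $A_n$ of points $x\in A$ such that $\mu(v)\le c\delta_v^{s_0}$ whenever $x\in v$ and $\delta_v\le1/n$. A set of diameter at most $1/n$ that meets $A_n$ is either a $\mu$-null point or is contained in a ball of the same diameter. Thus $\mu(A_n)\le c\Hh(A_n)$, and so $\mu(A)\le c\Hh(A)$.

Suppose that $\theta>c$ on $A$, and let $O\supset A$ be open. Consider the balls $v\subset O$ with $\delta_v\le\eta$ and $\mu(v)>c\delta_v^{s_0}$. The maximal ones are disjoint and cover $A$. Thus $c\Hh_\eta(A)\le\mu(O)$, and so $c\Hh(A)\le\mu(A)$.

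These two inequalities give $\Hh=\theta^{-1}\mu$ on $\{\theta>0\}$. Since $\Hh(C)<\infty$, the first one shows that $\{\theta=0\}$ is $\mu$-null. It is then $\Hh$-null too, because $\Hh\le K\mu$.
\epf

\section{Weyl's Law}

\subsection{Counting Disjoint Balls}

\begin{lemma}\label{lem-mark}
Let $A\subset\Vv$ be finite and nonempty, and let $j_v\ge2$ children of each $v\in A$ be marked. Then there are at least $1+\sum_{v\in A}(j_v-1)$ pairwise disjoint marked balls.
\end{lemma}

\pf{Proof} Go through $A$ in order of non-increasing diameter, keeping a disjoint family of marked balls that is empty at the start. When $v$ is reached, any member of the family that meets $v$ contains $v$, so there is at most one such member. Remove it, if it exists, and add the marked children of $v$. The first step adds $j_v$ balls, and each later step adds at least $j_v-1$.
\epf

\noindent If $M<\infty$ and $b_v\ge\rho$, then $v$ has two children of mass at least $\rho/M$. The lemma thus gives
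\begin{equation}\label{eq-count}
\#\{v:b_v\ge\rho\}\le M/\rho .
\end{equation}
The next proposition needs no assumption on $C$, $s$ or $M$.

\begin{proposi}\label{prop-pack}
Let $P(\lambda)$ be the supremum of the cardinalities of disjoint families of balls $B$ with $\kappa_B\le\lambda$. Then $\Nn(\lambda)\le P(\lambda)\le\Nn(2\lambda)$.
\end{proposi}

\pf{Proof} If $\lambda_v\le\lambda$, all children of $v$ have exit rate at most $\lambda$, by (\ref{eq-lam}). So Lemma \ref{lem-mark}, together with $\kappa_C=0$, gives the first inequality. Conversely, let $B_1,\dots,B_n$ be disjoint with $\kappa_{B_i}\le\lambda$, and let $f=\sum_if_i\chi_{B_i}$. Use $|f(x)-f(y)|^2\le2|f(x)|^2+2|f(y)|^2$ on the pairs that do not lie in a common $B_i$. This gives
$$Q_s(f,f)\le2\sum_i|f_i|^2m(B_i)\kappa_{B_i}\le2\lambda\|f\|^2 .$$
By the min-max principle, $\Nn(2\lambda)\ge n$.
\epf

\noindent Suppose that there are $n$ disjoint balls, each of mass at least $\rho$ and each a union of $r$-balls. By (\ref{eq-lam}) and (\ref{eq-Gamma}), their exit rates add up to at most $2\Gamma(r)/\rho$. At least half of them therefore have exit rate at most $4\Gamma(r)/(n\rho)$, and
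\begin{equation}\label{eq-balls}
\Nn\big(8\Gamma(r)/(n\rho)\big)\ge n/2 .
\end{equation}

\subsection{Eigenvalue Asymptotics: Proof of Theorem \ref{th-weyl}(i)--(iii)}

Let $s\le2$, $A\ge1$, $a=A^{-\beta}$ and $r=e^{-x}$. If $\lambda_v\le r^{-\beta}$, then (\ref{eq-lam}) gives $b_v\ge c_vr^\beta$. So one of the following holds:
\begin{itemize}
\item $\delta_v>Ar$;
\item $r/A<\delta_v\le Ar$ and $v\in T_a$;
\item $\delta_v\le r/A$ and $b_v\ge A^{2-s}r^{s_0}$.
\end{itemize}
With (\ref{eq-count}), this gives
\begin{equation}\label{eq-three}
\Nn(r^{-\beta})\le N_{Ar}+M\,\#\{v\in T_a:r/A<\delta_v\le Ar\}+M^2A^{s-2}r^{-s_0}.
\end{equation}
Multiply by $e^{-s_0x}$ and integrate over $0\le x\le L$. A vertex counted in the first term contributes at most $M(\delta_v/A)^{s_0}/s_0$. A vertex counted in the second contributes at most $M(A\delta_v)^{s_0}/s_0$. Hence
\begin{equation}\label{eq-W}
W(e^{\beta L})\le\frac{1+MA^{-s_0}Z(L)+MA^{s_0}Z_{T_a}(L+\ln A)}{s_0L}+M^2A^{s-2}.
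\end{equation}

(i) For $A=1$, (\ref{eq-W}) shows that $W$ is bounded, and (\ref{eq-three}) gives
\begin{equation}\label{eq-Nup}
\Nn(r^{-\beta})\le N_r+M^2r^{-s_0}=O\big(r^{-s_0}\ln(1/r)\big).
\end{equation}
Let $m$ be balanced, let $\epsilon\in(0,1)$, and let $V=\Vv\setminus(S_\epsilon\cup E_\epsilon)$. By Lemma \ref{lem-exit}, $Z_V(L)\sim RL$. So $Z_V(L)-Z_V((1-\epsilon)L)\ge1$ for large $L$, and $V$ has at least $e^{(1-\epsilon)s_0L}$ vertices with $\delta_v>e^{-L}$. For all of them $\lambda_v\le e^{(\beta+3\epsilon)L}$. Letting $\epsilon\downarrow0$ gives the exponent $s_0/\beta$.

(ii) If $s<2$ and $m$ is not thick, (\ref{eq-W}) gives
$$\liminf_{\Lambda\to\infty}W(\Lambda)\le MRA^{-s_0}/s_0+M^2A^{s-2}$$
for every $A\geq1$. So the lower limit is $0$.

Now let $m$ be thick with constant $a$, and let $s<s_0+2$ be arbitrary. Put $r_j=e^{-j}$, and let $n_j$ be the number of $v\in T_a$ with $r_j<\delta_v\le er_j$. Put $x_j=n_jr_j^{s_0}$ and $y_j=r_j^\beta\Gamma(r_j)$. By (\ref{eq-count}), $x_j\le M/a$. Also, for integers $n\geq1$,
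$$\sum_{j=1}^nx_j\ge e^{-s_0}Z_{T_a}(n),\qquad\sum_{j=1}^ny_j\le\frac{Z(n)}{1-e^{-\beta}}=O(n).$$
Hence there are $x,y>0$ such that the set of $j$ with $x_j\ge x$ and $y_j\le y$ has positive lower density. For such a $j$, Lemma \ref{lem-mark} provides $n_j$ disjoint balls of mass at least $ar_j^{s_0}/M$. Each is a child of a vertex of diameter greater than $r_j$, so it is a union of $r_j$-balls. By (\ref{eq-balls}),
$$\Nn\big(c\,r_j^{-\beta}\big)\ge x\,r_j^{-s_0}/2,\qquad c=8My/(ax).$$
Each interval $[cr_j^{-\beta},cr_{j+1}^{-\beta}]$ with such a $j$ contributes at least a fixed positive amount to the integral defining $W$. Thus $\liminf W>0$.

(iii) Thickness follows from Lemma \ref{lem-ent}. Assume that $N_r\le Ar^{-s_0}$ for $r\le1$. The upper bound on $\Nn$ follows from (\ref{eq-Nup}). Grouping the vertices according to $e^ir<\delta_v\le e^{i+1}r$ shows that $\Gamma(r)=O(r^{-\beta})$.

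Take $\sigma$ as in (\ref{eq-frost}) with $w=C$ and $\sigma(C)>0$, and let $r\le\eta$. The $r$-balls with $\sigma(B)<\sigma(C)r^{s_0}/(2A)$ carry at most half of $\sigma$. Since $\sigma(B)\le r^{s_0}$ for all $r$-balls, there are at least $\sigma(C)r^{-s_0}/2$ others. Each of these has $\mu(B)\ge\sigma(C)r^{s_0}/(2AK)$. Then (\ref{eq-balls}) gives $\Nn(c\,r^{-\beta})\ge c'r^{-s_0}$, with positive constants independent of $r$.
\epf

\begin{rem}{\em
The lower bounds above hold for every $s<s_0+2$. The upper bounds also extend to $s>2$ if $m(v)\le A\delta_v^{s_0}$ for all $v$. Indeed, (\ref{eq-lam}) then gives $\lambda_v\ge\delta_v^{-\beta}/A$, so that $\Nn(\lambda)\le N_r$ with $r=(2A\lambda)^{-1/\beta}$.
}\end{rem}

\subsection{The Range $s>2$: Proof of Theorem \ref{th-weyl}(iv)}

Let $C=w_1\supset w_2\supset\cdots$ be balls with $\delta_{w_n}=2^{1-n}$, where $w_n$ has the two children $w_{n+1}$ and $C_n$. Let $C_n$ be the boundary of a full binary tree whose vertices at depth $j\ge0$ have diameter
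$$\min\Big\{\big(n^{-2}2^{-j}\big)^{1/s_0},\ 2^{-n}\,\frac{j+3}{2j+4}\Big\}.$$
These diameters are less than $\delta_{w_n}$ and decrease strictly to $0$. For fixed $n$, the minimum is its first term for all large $j$. So, for a vertex $w$ of depth $j$ in $C_n$,
$$\lim_{z\downarrow s_0}(z-s_0)\sum_{v\subset w}\delta_v^z=\frac{s_0}{\ln2}\,n^{-2}2^{-j}.$$
Moreover $(z-s_0)\sum_{v\subset C_n}\delta_v^z=O(n^{-2})$ uniformly for $s_0<z\le s_0+1$. By dominated convergence, $C$ is $\zeta$-regular, and $\mu$ is uniform on each $C_n$ with $\mu(C_n)=6/(\pi n)^2$.

Thus $b_{w_n}\asymp n^{-2}$ and $\inf_vb_v/\delta_v^{s_0}>0$, so $\mu$ is balanced. On the small balls of $C_1$, $\mu(v)$ is proportional to $\delta_v^{s_0}$, so $\Hh(C)>0$. But for $s>2$, (\ref{eq-G}) gives
$$\lambda_{w_n}\le\sum_{i\le n}J_{w_i}\mu(w_i)\le\sum_{i\le n}\frac{2c_{w_i}}{b_{w_i}}\le{\rm const}\sum_{i\geq1}i^2\,2^{-i(s-2)}<\infty .$$
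A bounded interval therefore contains infinitely many eigenvalues, counted with multiplicity.
\epf

\section{Sturmian Subshifts}

\subsection{The Tree and its Measure}

The following facts are standard \cite[Ch.~2]{Lo}. The subshift $\Xi_\alpha$ is the closure of the set of itineraries of the rotation by $\alpha$ on $\RM/\ZM$, for the partition $[0,1-\alpha)$, $[1-\alpha,1)$. Up to a countable set it is identified with the circle, and the shift with the rotation. The words of length $n$ correspond to the $n+1$ arcs cut out by $0,-\alpha,\dots,-n\alpha$.

Passing from length $n-1$ to length $n$ cuts exactly one arc $v_n$ in two, at the point $-n\alpha$. Hence $\Vv=\{v_n:n\ge1\}$, $\delta_{v_n}=1/n$ and $M=2$. So $\zeta$ is the Riemann $\zeta$-function and $s_0=R=1$. Given a ball $w$ and a large $n$, one has $v_n\subset w$ if and only if $-n\alpha$ lies in the arc $w$. The equidistribution of $(-n\alpha)$ and partial summation give (\ref{eq-reg}), with $\mu$ the Lebesgue measure.

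For $q_k\le n<q_{k+1}$ put $q(n)=q_{k+1}$, and let $\|\cdot\|$ be the distance to $\ZM$. The smaller child of $v_n$ has length $\min_{1\le j\le n}\|j\alpha\|$. By the best approximation property of the convergents \cite{Kh},
\begin{equation}\label{eq-bn}
b_{v_n}=\|q_k\alpha\|,\qquad\frac1{2q(n)}<b_{v_n}<\frac1{q(n)} .
\end{equation}

\subsection{Spectrum and Diffusion: Proof of Theorem \ref{th-sturm}(i)--(ii)}

Here $c_{v_n}=n$. Let $v=v_n$. It has fewer than $n$ ancestors $w$, and they satisfy $c_w\le n$ and $b_w\ge b_v$. By (\ref{eq-G}), $\kappa_v\le n\sum_w1/\mu(w_v)$. In increasing order, the masses $\mu(w_v)$ start at $\mu(v)\ge b_v$ and grow by at least $b_v$ at each step. Thus $\kappa_v\le n(1+\ln n)/b_v$. With (\ref{eq-lam}) and (\ref{eq-bn}),
$$nq(n)\le\lambda_{v_n}\le2(3+\ln n)\,nq(n).$$

For large $\lambda$ let $\nu(\lambda)=\max\{n:nq(n)\le\lambda\}$, so that $\nu(\lambda)\le\sqrt\lambda$. Uniformly for $n\le\nu(\lambda/\ln^2\lambda)$, one has $\lambda_{v_n}=o(\lambda)$. Therefore
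$$\nu(\lambda/\ln^2\lambda)\le\Nn(\lambda)\le1+\nu(\lambda).$$
For $t=1/\lambda$, Proposition \ref{prop-disp}(i) likewise gives
$$\EM\big(d(X_0,X_t)^2\big)\ge(2-o(1))\,t\ln\nu(\lambda/\ln^2\lambda).$$
Now write $\nu=\nu(\lambda)$. Use Proposition \ref{prop-disp}(ii) for $F=\{v_n:n\le\nu\}$, and $p_t(v)\le2b_v$ for the other vertices. This gives
$$\EM\big(d(X_0,X_t)^2\big)\le2t\sum_{n\le\nu}\frac1n+\sum_{n>\nu}\frac2{n^2q(n)}\le2t(1+\ln\nu)+\frac4{(\nu+1)q(\nu+1)}\le2t\ln\nu+6t .$$

It remains to show that $\ln\nu(\lambda)/\ln\lambda$ has upper limit $1/2$ and lower limit $1/\omega$. The first follows from $\nu(\lambda)\le\sqrt\lambda$ and $\nu(q_k^2)\ge q_k-1$. For the second, let $n=\nu(\lambda)+1$ and $q_k\le n<q_{k+1}$. Then $\lambda<nq_{k+1}$, so
$$\frac{\ln n}{\ln\lambda}>\frac{\ln q_k}{\ln q_k+\ln q_{k+1}} .$$
The right side has lower limit $1/\omega$. This value is attained along a subsequence, because $\nu(q_kq_{k+1}-1)<q_k$.
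\epf

\subsection{Dimension and Measure: Proof of Theorem \ref{th-sturm}(iii)--(iv)}

The box dimension is $1$ since $N_{1/n}=n$. Let $p_k/q_k$ be the $k$-th convergent. For $0\le j<q_k$, the point $-j\alpha$ is within $1/q_k$ of $-jp_k/q_k$. So the arcs cut out by these points have length at most $3/q_k$, and
$$\mu(v_n)\le3/q_k\qquad\text{for }q_k\le n<q_{k+1}.$$
The mass distribution principle gives $\dim_H\Xi_\alpha\ge1/(\omega-1)$. It also gives $\Hh(\Xi_\alpha)>0$ if the partial quotients are bounded.

For the upper bound let $q_k\le N<q_{k+1}$. Cover $\Xi_\alpha$ by the $N+1$ arcs cut out by $0,\dots,-N\alpha$, each of which has $d$-diameter less than $1/N$. For $0\le j\le N-q_k$, the points $-j\alpha$ and $-(j+q_k)\alpha$ are at distance $\|q_k\alpha\|$ on the circle. This is the least distance between two points of index less than $q_{k+1}$. So the short arc joining them belongs to the cover and is not cut before step $q_{k+1}$. Its $d$-diameter is therefore at most $1/q_{k+1}$. There are $q_k$ other arcs in the cover.

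Let $0<\gamma\le1$ and take $N=\lfloor(q_kq_{k+1}^\gamma)^{1/(1+\gamma)}\rfloor$, which lies in $[q_k,q_{k+1})$. The sum of the $\gamma$-th powers of the diameters in the cover is at most
$$Nq_{k+1}^{-\gamma}+q_kN^{-\gamma}\le3\big(q_k\,q_{k+1}^{-\gamma^2}\big)^{1/(1+\gamma)} .$$
If $\gamma^2(\omega-1)>1$, this tends to $0$ along a subsequence, which proves (iii). The case $\gamma=1$ shows that $\Hh(\Xi_\alpha)=0$ when the partial quotients are unbounded.

Finally, $\Hh$ is finite by Theorem \ref{th-haus}. On each of the two cylinders of length one, the shift is injective and changes the distance $1/n$ into $1/(n-1)$. The ratio tends to $1$ at small scales, so $\Hh$ is invariant under the rotation. It is therefore a multiple of the Lebesgue measure. The multiple is nonzero exactly when the partial quotients are bounded.
\epf

\section{Conclusion and Open Problems}

\noindent The $t\ln(1/t)$ law of the triadic Cantor set is an instance of the general inequality (\ref{eq-sandwich}). It holds with the residue as its constant exactly when the measure is balanced. The condition of $\zeta$-regularity alone implies neither this law, nor Weyl's law, nor the equality of the Hausdorff and box dimensions.

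Some questions are not settled here. For $s\ge2$, Proposition \ref{prop-pack} determines $\Nn(\lambda)$ up to a factor $2$ in $\lambda$, but no necessary and sufficient condition for Weyl's law in terms of the $b_v$ alone has been obtained. Theorems \ref{th-haus} and \ref{th-weyl} use bounded branching, whereas parts (i), (ii) and (iv) of Theorem \ref{th-diff} do not. For $2<\omega<\infty$, Theorem \ref{th-sturm} only bounds the Hausdorff dimension. It would also be of interest to know which cut-and-project tilings of higher codimension have a balanced measure.

\end{document}
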